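# A short proof that cubic graphs have tours shorter than 4n/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correa, Larré and Soto proved that every simple 2-connected cubic graph on $n\ge 8$ vertices has a travelling salesman tour of length at most $(4/3-1/61236)n-2$, computable in polynomial time. We give a short elementary proof that yields the stronger bound $5n/4-3/2$. It also yields the bound $(5n+n_2)/4-1$ of Wigal, Yoo and Yu for subcubic graphs. The argument consists of one greedy recursion and two short inductions. It uses no matching theory, no reducible configurations and no classification of extremal graphs.

## 1. Introduction

Graphs are finite and simple. A graph is *cubic* if all degrees equal 3, and *subcubic* if all degrees are at most 3. A *tour* is a closed walk that visits every vertex. We write $n$ for the number of vertices and $n_2$ for the number of vertices of degree 2.

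### Previous results

Boyd, Sitters, van der Ster and Stougie [1] proved that 2-connected cubic graphs with $n\ge6$ have tours of length at most $4n/3-2$. Correa, Larré and Soto [3] were the first to lower the coefficient $4/3$. Their bound and its later improvements are as follows.

| Authors | Bound | Method |
|---|---|---|
| Correa, Larré, Soto [3] | $(4/3-1/61236)n-2$ | reductions, matching polytope, cycle merging |
| van Zuylen [9] | $(4/3-1/8754)n$ | the analysis of [3] and the Mömke–Svensson algorithm |
| Candráková, Lukoťka [2] | $1.3n-2$ | reductions, matching polytope, cycle merging |
| Dvořák, Král', Mohar [4] | $(9n+2n_2)/7-1$ | reductions, matching polytope |
| Wigal, Yoo, Yu [8] | $(5n+n_2)/4-1$ | induction with a classification of extremal cases |

The last two bounds hold for all 2-connected subcubic graphs. The coefficient $5/4$ is best possible even for cubic graphs [4, 6].

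### Results

**Theorem.** *Let $G$ be a 2-connected subcubic graph.*

*(a) $G$ has a tour of length at most $(5n+n_2)/4-1$.*

*(b) If $G$ is cubic and $G\ne K_4$, then $G$ has a tour of length at most $5n/4-3/2$.*

*These tours can be found deterministically in $O(n^3)$ time.*

For $n\ge 8$ we have
$$\frac{5n}{4}-\frac32\;\le\;\Big(\frac43-\frac1{48}\Big)n-2 .$$
Thus (b) gives the main theorem of [3], including its additive constant and its algorithmic claim, with $1/48$ in place of $1/61236$. The condition $n\ge8$ is implicit in that theorem, since for $n=4$ and $n=6$ its bound is smaller than $n$.

### What is new and what is borrowed

The contribution is the proof. Part (a) is the theorem of Wigal, Yoo and Yu [8], whose algorithm has the better running time $O(n^2)$. Part (b) says that $K_4$ is the only cubic graph attaining (a), and [8] also characterizes the graphs attaining (a).

We use even covers and their excess as in [2, 4]. From [8] we take the decomposition into chains, the potential (rescaled), and the idea of balancing a cover that passes through a subgraph against one that does not.

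The induction in [8, Theorem 2.4] carries four statements, three of which classify extremal or near-extremal rooted graphs. These classifications are delicate. One was incomplete in the published version, as noted in [5], and has since been corrected without affecting the main result. From an extremal classification, [8, Lemma 3.2] derives an inequality about paths from one source to two different targets. A separate section then develops the algorithm.

We instead define an explicit greedy value $f$ and show that the two-target inequality for $f$ has a direct inductive proof of a few lines (Lemma 2). This inequality is enough to run the main induction (Lemma 3), so no classification is needed. The definition of $f$ also serves as the algorithm.

Beyond Euler tours and linear-time detection of bridges and cut vertices, we use one textbook fact, Whitney's ear decomposition [7]. It says that every 2-connected graph can be built from a cycle by repeatedly adding a path whose ends are two distinct old vertices and whose internal vertices are new, with every intermediate graph 2-connected.

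## 2. Covers and chains

A *closed cover* of a graph $H$ is a spanning subgraph whose components are cycles and isolated vertices. (This is the "even cover" of [8].) If it has $c$ cycles and $r$ isolated vertices, its *excess* is $2c+r$.

A closed cover $F$ of a connected $n$-vertex graph has $n-r$ edges and $c+r$ components. Connect the components by $c+r-1$ edges, each taken twice. The resulting multigraph is connected and has even degrees, so it gives a tour of length
$$n+\operatorname{exc}(F)-2. \tag{1}$$

An *$s$–$t$ cover* of $H$ consists of an $s$–$t$ path and a closed cover of the rest of $H$. If $s=t$, the path is a single vertex. The excess of an $s$–$t$ cover is that of its closed part, so the path costs nothing.

For a cover $F$ of either kind, define
$$\operatorname{gain}(F)=\mu(H)-2\operatorname{exc}(F),\qquad\text{where}\quad \mu(H)=2|V(H)|-|E(H)|-1 .$$
For example, a single vertex $s$ has an $s$–$s$ cover of gain $1$ and a closed cover of gain $-1$.

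**Lemma 1 (the chain at $s$).** *Let $H$ be a 2-connected subcubic graph and let $s$ be a vertex of degree 2. Then $H$ consists of $s$, disjoint subgraphs $B_1,\dots,B_k$ of $H-s$, called pieces, and $k+1$ edges*
$$sx_1,\quad y_1x_2,\quad \dots,\quad y_{k-1}x_k,\quad y_ks\qquad (x_h,y_h\in B_h).$$
*Each piece is a single vertex or is 2-connected. If $B_h$ is 2-connected, then $x_h$, $y_h$ and the vertices of $B_h$ that have degree 2 in $H$ are all distinct, and they have degree 2 in $B_h$.*

*Proof.* Let the pieces be the components that remain after deleting the bridges of the connected graph $H-s$. Each of these bridges separates the two neighbours of $s$, since otherwise it would be a bridge of $H$. Hence the tree formed by the pieces and bridges is a path, running from one neighbour of $s$ to the other.

A cut vertex of a connected bridgeless graph has degree at least 4. So a piece with more than one vertex is 2-connected. Each of its vertices then has at least two edges inside the piece, and therefore at most one edge leaving it. This gives the last assertion. ∎

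Counting vertices and edges in Lemma 1 gives
$$\mu(H)=\mu(B_1)+\dots+\mu(B_k). \tag{2}$$
Consequently, gains add. Choose one cover of each piece, and let $\gamma$ be the sum of their gains. If we join their paths and the vertex $s$ into a single path, we get a cover of $H$ of gain $\gamma$. If we join them into a single cycle, we get a closed cover of gain $\gamma-4$.

## 3. The greedy recursion

Call $(H,s,t)$ *admissible* if either

- $H$ is the single vertex $s=t$, or
- $H$ is 2-connected and subcubic, and $s,t$ are distinct vertices of degree 2.

We define a positive integer $f(H,s,t)$ for every admissible triple. Lemma 3 will show that one can pass through $H$ from $s$ to $t$ and gain at least $f$, or bypass $H$ and lose at most $f$. A path from $s$ can reach the piece containing $t$ from either end of the chain. It passes through the pieces on one side and bypasses those on the other. The recursion chooses the better side.

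**Definition.** If $H$ is a single vertex, put $f(H,s,t)=1$. Otherwise take the chain at $s$. To fix its direction, let $x_1$ be the first neighbour of $s$ in a fixed ordering of all vertices. Put
$$a_h=f(B_h,y_h,x_h),\qquad b_h=f(B_h,x_h,y_h),\qquad d_i=\sum_{h<i}a_h-\sum_{h>i}b_h .$$
The *entrance* of $B_i$ is $z_i=x_i$ if $d_i\ge0$, and $z_i=y_i$ if $d_i<0$. For $t\in B_i$, define
$$f(H,s,t)=|d_i|+f(B_i,z_i,t). \tag{3}$$

By Lemma 1, all triples used here are admissible, and their graphs are smaller than $H$. Clearly $f\ge1$, and hence
$$d_{i+1}-d_i=a_i+b_{i+1}\ge2. \tag{4}$$
The numbers $d_1,\dots,d_k$ and the entrances $z_1,\dots,z_k$ depend only on $H$ and $s$.

For example, if $H$ is a 4-cycle, the pieces are three single vertices and $(d_1,d_2,d_3)=(-2,0,2)$. The three possible targets have values $3,1,3$.

**Lemma 2 (two targets).** *Let $s,t,t'$ be distinct vertices of degree 2 in a 2-connected subcubic graph $H$.*

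*(i) $f(H,s,t)+f(H,s,t')\ge4$.*

*(ii) If both values are at most 2, then $t$ and $t'$ are adjacent.*

*Proof.* We use induction on $|V(H)|$. Let $t\in B_i$ and $t'\in B_j$, where we may assume $i\le j$.

If $i=j$, then $B_i$ is 2-connected, and $z_i,t,t'$ are distinct vertices of degree 2 in it. Both claims follow from (3) and the induction hypothesis.

If $i<j$, then $|d_i|+|d_j|\ge d_j-d_i\ge2$ by (4). Since $f\ge1$, equation (3) gives (i).

For (ii) with $i<j$, the hypothesis gives $|d_i|,|d_j|\le1$. By (4), this forces
$$j=i+1,\qquad d_i=-1,\qquad d_j=1,\qquad a_i=b_j=1 .$$
Thus $z_i=y_i$, and $f(B_i,y_i,t)=1=f(B_i,y_i,x_i)$. If $B_i$ were 2-connected, this would contradict (i) for $B_i$. So $B_i$ is the single vertex $t$. Likewise $f(B_j,x_j,t')=1=f(B_j,x_j,y_j)$, so $B_j$ is the single vertex $t'$. These pieces are consecutive, so $t$ and $t'$ are adjacent. ∎

Part (ii) is needed only for the additive constant in part (b) of the Theorem.

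**Lemma 3 (pass through or bypass).** *If $(H,s,t)$ is admissible, then $H$ has an $s$–$t$ cover of gain at least $f(H,s,t)$ and a closed cover of gain at least $-f(H,s,t)$.*

*Proof.* We use induction on $|V(H)|$. The single vertex was checked in Section 2. Otherwise take the chain at $s$, with $t\in B_i$. An $x_h$–$y_h$ cover is the same thing as a $y_h$–$x_h$ cover, so the induction hypothesis applies to $B_h$ with either value $a_h$ or $b_h$.

*The $s$–$t$ cover.* Suppose $d_i\ge0$. Choose

- for each $h<i$, an $x_h$–$y_h$ cover of $B_h$ of gain at least $a_h$;
- an $x_i$–$t$ cover of $B_i$ of gain at least $f(B_i,x_i,t)$;
- for each $h>i$, a closed cover of $B_h$ of gain at least $-b_h$.

The edges $sx_1,y_1x_2,\dots,y_{i-1}x_i$ join these into an $s$–$t$ cover of gain at least $d_i+f(B_i,x_i,t)=f(H,s,t)$.

If $d_i<0$, start with the edge $sy_k$ instead. Pass through each $B_h$ with $h>i$, gaining at least $b_h$, and enter $B_i$ at $y_i$. For $h<i$, use a closed cover of gain at least $-a_h$. The total gain is at least $-d_i+f(B_i,y_i,t)=f(H,s,t)$.

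*The closed cover.* In every piece choose an $x_h$–$y_h$ cover of gain at least $b_h$, and join the paths into a cycle through $s$. The gain is at least $b_1+\dots+b_k-4$. So it suffices to show that
$$b_1+\dots+b_k+f(H,s,t)\ge4 .$$

- If $k\ge3$, the left side is a sum of at least four positive integers.
- If $k=2$, then $d_i$ is $-b_2$ or $a_1$. In either case $d_i\neq0$, so $f(H,s,t)\ge2$.
- If $k=1$, then $B_1=H-s$ has more than one vertex, so it is 2-connected. Also $d_1=0$. The left side is therefore $f(B_1,x_1,y_1)+f(B_1,x_1,t)$, which is at least 4 by Lemma 2(i). ∎

## 4. Proof of the Theorem

In each case below we choose a spanning 2-connected subgraph $H$ of $G$ with a vertex $s$ of degree 2, and take the chain of $H$ at $s$. We then use Lemma 3 to choose covers of the pieces whose paths join into one path between two distinct $G$-neighbours of $s$.

Let $\gamma$ be the total gain of these covers. By (2), their total excess is $(\mu(H)-\gamma)/2$. Closing the path through $s$ adds 2 to the excess and gives a closed cover of $G$. By (1), $G$ then has a tour of length
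$$n+\frac{\mu(H)-\gamma}{2}. \tag{5}$$

**Case 1: $G$ has a vertex $s$ of degree 2.** Take $H=G$. It has $(3n-n_2)/2$ edges, so $\mu(H)=(n+n_2)/2-1$. Passing through every piece from $x_h$ to $y_h$ gives $\gamma\ge1$. Hence (5) is at most $(5n+n_2)/4-1$.

**Case 2: $G$ is cubic and $G\ne K_4$.** The last ear of an ear decomposition of $G$ is a single edge $st$, because an internal vertex of that ear would have degree 2. So $H=G-st$ is 2-connected, and $\mu(H)=n/2$. The neighbours of $s$ in $G$ are the three distinct vertices $x_1$, $y_k$ and $t$. We show that $\gamma\ge3$ can be achieved.

- If $k\ge3$, pass through every piece.
- If $k=2$, assume by symmetry that $t\in B_2$. Since $t\ne y_2$, this piece is 2-connected. By Lemma 2(i), some $u\in\{y_2,t\}$ has $f(B_2,x_2,u)\ge2$. Pass through $B_1$, gaining at least 1, and then go from $x_2$ to $u$.
- If $k=1$, two of the vertices $x_1,y_1,t$ are non-adjacent, because $G\ne K_4$. Call the third vertex $v$. By Lemma 2(ii), one of those two, say $u$, has $f(B_1,v,u)\ge3$. Use a $v$–$u$ cover of $B_1$.

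Hence (5) is at most $5n/4-3/2$, which proves (b). Part (a) follows from the two cases and the tour of length 4 in $K_4$.

**Running time.** A chain can be found in linear time. To evaluate $f(H,s,t)$ with $t\in B_i$, compute $a_h$ for $h<i$ and $b_h$ for $h>i$. These determine $d_i$ and $z_i$. Then compute $f(B_i,z_i,t)$. This makes exactly one recursive call per piece. The pieces partition $V(H)\setminus\{s\}$, so there are at most $n$ calls in total, and the evaluation takes $O(n^2)$ time.

Each of the two constructions in Lemma 3 also asks for exactly one cover of each piece, after $O(n^2)$ work to find the chain and $d_i$. So either cover is built in $O(n^3)$ time. The edge $st$ in Case 2 can be found in $O(n^2)$ time by trying all edges. The remaining choices need at most two evaluations of $f$, and the final cover is converted into a tour in linear time. ∎

## 5. The other theorems of Correa, Larré and Soto

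The paper [3] has two further theorems, and both now follow.

The first is the bound $(23n-22)/18$ for cubic, bipartite, 3-connected planar graphs. It is weaker than part (b).

The second bounds the approximation ratio and the integrality gap on all connected cubic graphs by $4/3-1/183711$. The gap refers to the subtour relaxation
$$\mathrm{LP}(G)=\min\{w(E): w\ge0,\ \ w(\delta(U))\ge2\ \text{ for all }\ \emptyset\ne U\subsetneq V\},$$
where $\delta(U)$ is the set of edges leaving $U$. Treating the bridges as in [3], we recover the ratio $5/4$ of [8].

**Corollary.** *In a connected cubic graph $G$, a tour of length at most $\frac54\mathrm{LP}(G)$ can be found in polynomial time.*

*Proof.* Let $G$ have $\beta$ bridges, and delete them. The components with more than one vertex are 2-connected. Let them have $N$ vertices in total. At most $2\beta$ of these vertices have degree 2. Apply part (a) to each such component and add every bridge twice. This gives a tour of length at most
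$$\frac{5N+2\beta}{4}+2\beta=\frac54\,(N+2\beta).$$

Now let $w$ be feasible for the relaxation. Every bridge is a cut, so it has weight at least 2. For a vertex $v$ of a 2-connected component $C$, the edges of $C$ at $v$ also form a cut of $G$: take $U$ to be $v$ together with everything beyond the bridge at $v$, if there is one. Summing over $v\in V(C)$ gives $w(E(C))\ge|V(C)|$. Hence $\mathrm{LP}(G)\ge N+2\beta$. ∎
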